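\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage[top=3.75cm, bottom=3cm, left=3cm, right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\mld}{mld}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}

\newcommand{\rK}{\mathrm{K}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}


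\title[Rationality and compound Du Val points]{Rationality specializes to isolated compound \\ Du Val points exactly in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the types of isolated compound Du Val singularities for which
rationality specializes in flat projective families of complex varieties of
dimension at least~$4$: it does so in type $A$, and fails in each of the types
$D$ and $E$. We also show that in every dimension at least $4$, smooth rational
varieties can specialize to a stably irrational complete intersection with a
single, terminal, singular point. Both constructions strengthen Perry's theorem
that rationality does not specialize among terminal fourfolds.
\end{abstract}

\maketitle


\section{Introduction}

A limit of rational varieties can be irrational, but only if it is singular.
Indeed, Kontsevich and Tschinkel~\cite{KT} proved that in a smooth projective
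family of complex varieties, rationality of the geometric generic fiber passes
to every fiber. Their work built on that of Nicaise and Shinder~\cite{NS} on
stable rationality. Both results extend to families with ordinary double
points~\cite{NS, KT, NO}. One would like to know how much further they go.

\begin{question}
\label{question}
How singular must a flat projective family of complex varieties be in order for
its geometric generic fiber to be rational and its special fiber irrational?
\end{question}

In dimension at most $3$, the singularities must be worse than log terminal, by
results of de Fernex--Fusi~\cite{defernex} and
Hacon--M\textsuperscript{c}Kernan~\cite{hacon-mckernan}; see~\cite{totaro}.
Terminal singularities suffice in dimension at least $5$ by Totaro~\cite{totaro},
and in dimension $4$ by Perry~\cite{perry}. In their examples every fiber is
singular. Moreover, the special fiber is a cone whose vertex is far from an
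ordinary double point: a general surface section through it is not even a
rational singularity.

Between these positive and negative results lie the compound Du Val
singularities. Let $\Gamma$ be one of the Dynkin types $A_m$, $D_m$ ($m \geq 4$),
$E_6$, $E_7$, $E_8$. A hypersurface singularity is of \emph{type $c\Gamma$} if a
general surface section through it is Du Val of type $\Gamma$. A normal
hypersurface singularity is of \emph{type $cA$}, i.e.\ of type $cA_m$ for some
$m$, exactly when the quadratic part of its equation has rank at least $2$.
An isolated compound Du Val point of dimension $n \geq 3$ is terminal, and its
minimal discrepancy $n-2$ is the largest possible for a hypersurface singularity
(Lemma~\ref{lemma-mld}). Our main result is that even these singularities can
destroy rationality:

\begin{theorem}
\label{theorem-DE}
Let $n \geq 4$, and let $\Gamma$ be any Dynkin type $D_m$ or $E_m$. There is a
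flat projective family of $n$-folds over $\bA^1$ such that:
\begin{enumerate}
\item Every fiber has exactly one singular point, which is of type $c\Gamma$.
In particular, every fiber is terminal.
\item The fibers over $\bA^1 \setminus \{0\}$ are rational.
\item The special fiber, over $0$, is not stably rational.
\end{enumerate}
\end{theorem}

The list of types cannot be enlarged:

\begin{theorem}
\label{theorem-A}
Let $\cX \to C$ be a flat projective family over a smooth curve, and let
$0 \in C$. Assume $\cX_0$ is a normal variety whose singular points are all of
type $cA$, and that $\dim \Sing \cX_0 \leq 1$. If the geometric generic fiber is
rational, or stably rational, then so is~$\cX_0$.
\end{theorem}

Neither the total space nor the generic fiber is assumed to be smooth.
Theorem~\ref{theorem-A} applies to all terminal fourfolds with $cA$
singularities, and to all varieties of dimension at least~$3$ with simple ($ADE$)
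singularities. Together, the two theorems answer Question~\ref{question} type by
type: for $n \geq 4$, rationality specializes among $n$-folds with isolated
$c\Gamma$ singularities if and only if $\Gamma$ is of type $A$.

\begin{remark}
The bound on $\dim \Sing \cX_0$ is also sharp. A very general hypersurface
$Y \subset \bP^2 \times \bP^3$ of bidegree $(2,2)$ is stably
irrational~\cite{HPT}, and its fibers over $\bP^2$ are quadrics of rank at least
$3$. The same equation defines a fivefold $X \subset \bP^2 \times \bP^4$
birational to $Y \times \bP^1$, whose singular locus is a plane of $cA_1$ points.
Blowing up this plane resolves $X$ with discrepancy~$1$, so $X$ is terminal.
It is a limit of smooth hypersurfaces of bidegree $(2,2)$, and these are rational
by the Tsen--Lang theorem.
\end{remark}

Question~\ref{question} can also be read as asking how many singular points the
fibers must have. One point in the entire family is enough:

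\begin{theorem}
\label{theorem-smooth}
Let $n \geq 4$. There is a flat family over $\bA^1$ of $n$-dimensional complete
intersections in projective space such that:
\begin{enumerate}
\item The fibers over $\bA^1 \setminus \{0\}$ are smooth and rational.
\item The fiber over $0$ has exactly one singular point, which is terminal.
\item The fiber over $0$ is not stably rational.
\end{enumerate}
\end{theorem}

As in~\cite{totaro, perry}, the special fibers in Theorems~\ref{theorem-DE}
and~\ref{theorem-smooth} come from cones over stably irrational varieties.
For Theorem~\ref{theorem-DE} we follow Perry in using a weighted cone. We choose
the weights with only the vertex in mind, and then remove the quotient
singularities at infinity by resolving them simultaneously in the family.
For Theorem~\ref{theorem-smooth} we need stably irrational hyperplane sections of
smooth rational complete intersections. When $n = 4$ and $n = 5$ these are
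supplied by Engel--de Gaay Fortman--Schreieder~\cite{EGFS} and
Hassett--Pirutka--Tschinkel~\cite{HPT3}. All other cases of both theorems follow
from one irrationality criterion, proved in \S\ref{section-criterion} by
Schreieder's method~\cite{schreieder}. For $n = 7$, the hyperplane section we use
was recently shown to be stably irrational by Ottem~\cite{ottem}. If one does not
ask for complete intersections, examples with $n \geq 8$ can also be obtained by
degenerating $\bP^n$ to the cone in $\bP(1^{n+1},4)$ over one of the stably
irrational quartics of~\cite{BBPZ}. Finally, we prove Theorem~\ref{theorem-A} with
the specialization map of~\cite{KT}. The point is that a $cA$ singularity looks
locally like the node in a fiber of a conic bundle with a section, which forces
its contribution to vanish.

We do not know whether Theorems~\ref{theorem-DE} and~\ref{theorem-smooth} can be
combined, i.e.\ whether \emph{smooth} rational varieties can specialize to an
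irrational variety with isolated compound Du Val singularities.

\subsection*{Conventions}
The ground field is $\bC$, and varieties are integral. The residue field of a
point $x$ of a scheme is $\kappa(x)$. We write $\rK_k(F)/2$ for Milnor K-theory
modulo $2$ of a field~$F$. A property holds for a very general member of a family
if it holds outside a countable union of proper closed subsets of the base.


\section{A criterion for stable irrationality}
\label{section-criterion}

Let $T = \bG_m^k$ be a torus with coordinates $z_1, \dots, z_k$. Let $r \geq 2$,
and let $a_1 = 1, a_2, \dots, a_r$ be Laurent monomials in the $z_j$ such that
\begin{equation}
\label{distinct}
z_1, \dots, z_k, a_1, \dots, a_r \quad \text{are pairwise distinct modulo squares.}
\end{equation}
Define $Q \subset T \times \bA^r$ by
\begin{equation}
\label{Q}
\frac{1}{3} + \sum_{j=1}^k z_j(1+z_j^{-1})^2 + \sum_{i=1}^r a_i w_i^2 = 0.
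\end{equation}
The equation is monic in $w_1$, and the generic fiber of $Q \to T$ is a smooth
affine quadric of positive dimension, so $Q$ is a variety. We will show that no
family of stably rational varieties degenerates to $Q$. The argument is a version
of the specialization method of~\cite{voisin, CTP}. The use of Pfister forms
follows~\cite{CTO, schreieder} (compare also~\cite[\S3]{BBPZ}), and affine
degenerations appear in~\cite{lange-schreieder}.

For a field $F \supset \bC$ and a point $p \in Q(F)$, consider the symbol
\begin{equation*}
\alpha(p) = \{z_1(p), \dots, z_k(p)\} \in \rK_k(F)/2
\end{equation*}
and the Pfister form $\Pi(p) = \bigotimes_j \langle 1, z_j(p) \rangle$, whose
diagonal entries are the $2^k$ squarefree monomials in the $z_j(p)$. Since $-1$ is
a square in $F$, a theorem of Elman and Lam~\cite[\S3]{elman-lam} says that
$\alpha(p) = 0$ if and only if $\Pi(p)$ is isotropic.

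\begin{lemma}
\label{lemma-symbol}
The symbol $\alpha$ has the following properties:
\begin{enumerate}
\item \label{symbol-1} If $\delta \in Q(\bC(Q))$ is the generic point, then
$\alpha(\delta) \neq 0$.
\item \label{symbol-2} If $F \supset \bC$ is a complete discretely valued field
with valuation ring $\cO_F \supset \bC$, and $p \in Q(F) \setminus Q(\cO_F)$, then
$\alpha(p) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the $3$-adic absolute value to $\bC$, and then to $K = \bC(T)$ by the Gauss
norm. The completion $\widehat{K}$ has residue field $\kappa(z_1, \dots, z_k)$,
where $\kappa$ has characteristic $3$. The form
$\Pi = \bigotimes_j \langle 1, z_j \rangle$ is anisotropic over this residue
field: on a vector of polynomials, its nonzero terms have leading monomials which
are distinct modulo squares. By scaling and reducing, $\Pi$ is anisotropic over
$\widehat{K}$. On the other hand, $1 + 3\sum_j z_j(1+z_j^{-1})^2$ is a square in
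$\widehat{K}$ by Hensel's lemma. As $a_1 = 1$, the generic fiber $Q_K$ of
$Q \to T$ has a $\widehat{K}$-point with $w_2 = \dots = w_r = 0$. So the function
field of the quadric $Q_{\widehat{K}}$ is purely transcendental over
$\widehat{K}$, and $\Pi$ is anisotropic over it. This field contains $\bC(Q)$,
which proves~\eqref{symbol-1}.

In the situation of~\eqref{symbol-2}, either some $z_j(p)$ is not a unit of
$\cO_F$, or they are all units and some $w_i(p)$ is not in $\cO_F$. In both cases,
one of the terms $z_j(1+z_j^{-1})^2$ or $a_iw_i^2$ of~\eqref{Q} has negative
valuation at $p$. By Hensel's lemma, adding $1/3$ to this term multiplies it by a
nonzero square. Thus~\eqref{Q} gives a nontrivial zero over $F$ of the form
$\langle z_1, \dots, z_k, a_1, \dots, a_r \rangle$ evaluated at $p$.
By~\eqref{distinct}, this is a subform of $\Pi(p)$.
\end{proof}

The next lemma is a variant of Merkurjev's pairing~\cite{merkurjev}.

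\begin{lemma}
\label{lemma-chow}
Let $Z$ be a projective scheme containing $Q$ as an open subscheme, and let
$L = \bC(Q)$. For any $o \in Q(\bC)$, the $L$-points $\delta$ and $o$ have
different classes in $\CH_0(Z_L)$.
\end{lemma}

\begin{proof}
For a closed point $p \in Z_L$, define $\phi(p) \in \rK_k(L)/2$ to be the norm
$N_{\kappa(p)/L}\,\alpha(p)$ if $p \in Q_L$, and $0$ otherwise. Extend $\phi$
linearly to zero-cycles. Then $\phi(o) = 0$ because complex numbers are squares,
and $\phi(\delta) \neq 0$ by Lemma~\ref{lemma-symbol}\eqref{symbol-1}. It remains
to show that $\phi(\nu_* \operatorname{div} g) = 0$ whenever
$\nu \colon D \to Z_L$ is the normalization of an integral curve and
$g \in L(D)^{\times}$.

This is clear if $\nu(D)$ misses $Q_L$. Otherwise the generic point $\eta$ of $D$
is a point of $Q$, and we consider the residue of $\{g\} \cdot \alpha(\eta)$ at a
closed point $p \in D$. If $\nu(p) \in Q_L$, the $z_j$ are units at $p$, so the
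residue is $\operatorname{ord}_p(g)\,\alpha(p)$. Its norm to $L$ is
$\operatorname{ord}_p(g)\,\phi(\nu_*p)$. If $\nu(p) \notin Q_L$, then
$\alpha(\eta)$ vanishes over the completion of $L(D)$ at $p$ by
Lemma~\ref{lemma-symbol}\eqref{symbol-2}, so the residue is zero. Hence
$\phi(\nu_* \operatorname{div} g)$ is the sum of the norms of all the residues,
which is zero by the reciprocity law~\cite[\S7.4]{gille-szamuely}.
\end{proof}

\begin{lemma}
\label{lemma-criterion}
Let $\cY \to B$ be an affine morphism of finite type to an affine space, with
integral geometric generic fiber. Assume that for some $b \in B(\bC)$ the fiber
$\cY_b$ is isomorphic to $Q$, and that the morphism is flat along $\cY_b$. Then a
very general fiber is stably irrational.
\end{lemma}

\begin{proof}
It suffices to show that the geometric generic fiber is stably irrational, so
suppose it is not. Let $R = \bC[\![t]\!]$, and choose a map $\Spec R \to B$ sending
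the closed point to $b$ and the generic point to the generic point. After
replacing $t$ by a root, the generic fiber of the flat $R$-scheme $\cY_R$ is stably
rational over $\bC(\!(t)\!)$. Let $\cZ$ be a projective closure of $\cY_R$ over
$R$. Its special fiber $Z$ contains $Q$ as an open subscheme.

Let $L = \bC(Q)$ and let $o \in Q(\bC)$ be a smooth point. By Hensel's lemma,
$\delta$ and $o$ lift to $L[\![t]\!]$-points of the smooth locus of $\cZ$ over $R$.
The resulting points of $\cZ_{L(\!(t)\!)}$ lift to a resolution of singularities.
This is a smooth projective stably rational variety, so any two of its rational
points are rationally equivalent~\cite[\S1]{CTP}. Pushing forward and applying the
specialization map on Chow groups~\cite[\S20.3]{fulton}, we find $\delta = o$ in
$\CH_0(Z_L)$. This contradicts Lemma~\ref{lemma-chow}.
\end{proof}


\section{Proof of Theorem~\ref{theorem-DE}}

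We begin by recalling why isolated compound Du Val points are terminal.

\begin{lemma}
\label{lemma-mld}
Let $0 \in X \subset \bA^{n+1}$ be an isolated hypersurface singularity with
$n \geq 3$. The minimal discrepancy of a divisor centered at $0$ is at most $n-2$,
with equality if the singularity is compound Du Val.
\end{lemma}

\begin{proof}
Write $\mld$ for the minimal log discrepancy at $0$. Inversion of
adjunction~\cite{EMY} states that $\mld(M, D + \Delta) = \mld(D, \Delta|_D)$ for a
normal divisor $D$ in a smooth variety $M$ and an effective divisor $\Delta$ not
containing $D$. So $\mld(X) = \mld(\bA^{n+1}, X)$, and blowing up the origin shows
this is at most $n-1$. For a hyperplane $H \not\subset X$ through $0$ we have
$\mld(\bA^{n+1}, X) \geq \mld(\bA^{n+1}, X + H) + 1 = \mld(H, X|_H) + 1$.
If $S \subset \bA^3$ is a Du Val linear section, repeating this gives
\begin{equation*}
\mld(X) \geq \mld(\bA^3, S) + n - 2 = \mld(S) + n - 2 = n-1. \qedhere
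\end{equation*}
\end{proof}

The Du Val singularity of type $\Gamma$ is defined by a weighted homogeneous
polynomial $f_\Gamma(u,v,y)$ of degree $h$:
\begin{equation*}
\begin{array}{c|c|c|c}
\Gamma & f_\Gamma & \text{weights of } (u,v,y) & h \\ \hline
D_m & u^2 + yv^2 + y^{m-1} & (m-1,m-2,2) & 2m-2 \\
E_6 & u^2 + y^3 + v^4 & (6,3,4) & 12 \\
E_7 & u^2 + y^3 + yv^3 & (9,4,6) & 18 \\
E_8 & u^2 + y^3 + v^5 & (15,6,10) & 30
\end{array}
\end{equation*}
In every case $u^2$ and $yv^2$ have degree at most $h$, and $y^2$ has degree less
than $h$.

Set $e = 2n$ and $d = eh$. We grade the coordinate ring of $\bA^{n+1}$, with
coordinates $x_0, \dots, x_{n-3}$, $u,v,y$, by giving each $x_i$ weight $1$ and
giving $u,v,y$ the weights in the table multiplied by $e$. Let $F$ be a very general
weighted homogeneous polynomial of degree $d$. Its only critical point is the
origin, since this is an open condition satisfied by $f_\Gamma + \sum x_i^d$.
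Let $f = F|_{x_0 = 1}$, and let $Y \subset \bA^n$ be the hypersurface $f = 0$.

\begin{lemma}
\label{lemma-Y}
$Y$ is a stably irrational variety.
\end{lemma}

\begin{proof}
The polynomial $f$ is a very general element of the space $B$ of polynomials in
$x_1, \dots, x_{n-3}, u, v, y$ of weighted degree at most $d$. Put
$N = x_1 \cdots x_{n-3}$, and let $\cY \to B$ be the universal hypersurface in the
open set $\{yN \neq 0\} \subset \bA^n$. It is flat away from $0 \in B$, and its
geometric generic fiber is integral by Bertini's theorem.

Set $k = n-2$, $z_j = x_j$ for $1 \leq j < k$, and $z_k = x_1y$. These are
coordinates on the torus with coordinates $x_1, \dots, x_{n-3}, y$. Consider
\begin{equation*}
P = u^2 + yv^2 + yN^2 \Bigl( \frac{1}{3} + \sum_{j=1}^k z_j(1+z_j^{-1})^2 \Bigr).
\end{equation*}
The last summand is a polynomial of degree at most $2$ in $y$ and of total degree
at most $2n-5 < e$ in the $x_i$. Its weighted degree is therefore at most
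$e(h-1) + e = d$, so $P \in B$. After division by $yN^2$, the equation $P = 0$
becomes~\eqref{Q} with
\begin{equation*}
r = 2, \qquad w_1 = v/N, \qquad w_2 = u/(yN), \qquad a_2 = y = z_k/z_1.
\end{equation*}
Condition~\eqref{distinct} holds, so Lemma~\ref{lemma-criterion} applies.
\end{proof}

Next let $X_t \subset \bA^{n+1}$, for $t \in \bA^1$, be the hypersurface
\begin{equation*}
F + t x_0^{d-1} = 0.
\end{equation*}

\begin{lemma}
\label{lemma-affine}
The $X_t$ are varieties with the following properties:
\begin{enumerate}
\item \label{affine-1} The origin is the only singular point of $X_t$, and it is
of type $c\Gamma$.
\item \label{affine-2} $X_0$ is birational to $Y \times \bP^1$, and $X_t$ is
rational for $t \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $F$ is irreducible, being weighted homogeneous with an isolated
critical point. It is the top degree part of the equation of $X_t$, so $X_t$ is a
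variety.

At a singular point of $X_t$, Euler's identity gives
$d \cdot F + (d-1)tx_0^{d-1} = 0$, and hence $tx_0^{d-1} = 0$. Then the partial
derivatives of $tx_0^{d-1}$ vanish at the point, so those of $F$ do too, and the
point is the origin. A general surface section through the origin is obtained by
substituting for each $x_i$ a power series in $u,v,y$ without constant term. A
monomial of $F$ whose $(u,v,y)$-part has degree $c < h$ for the weights in the
table has degree $e(h-c)$ in the $x_i$. After the substitution it has order at
least $c + e(h-c) > h$. The term $x_0^{d-1}$ also has order greater than $h$.
So the section is semi-quasihomogeneous, and its principal part is a general
polynomial with the weights and degree of $f_\Gamma$. Such a singularity is Du Val
of type $\Gamma$~\cite[\S\S12--13]{AGV}. This proves~\eqref{affine-1}.

On the open set $x_0 \neq 0$, divide each of the other coordinates by the power of
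$x_0$ with the same weight. In the new coordinates, $X_t$ is given by
$x_0 f + t = 0$ in $\bG_m \times \bA^n$. For $t = 0$ this is $\bG_m \times Y$, and
for $t \neq 0$ it is isomorphic to $\bA^n \setminus Y$. This
proves~\eqref{affine-2}.
\end{proof}

\begin{lemma}
\label{lemma-compactify}
There is a flat projective family of varieties $\cX \to \bA^1$ such that each
$\cX_t$ contains $X_t$ as an open subset and is smooth along $\cX_t \setminus X_t$.
\end{lemma}

\begin{proof}
Add a variable $s$ of weight $1$, let $\bP$ be the resulting weighted projective
space, and define $\overline{\cX} \subset \bP \times \bA^1$ by
$F + tsx_0^{d-1} = 0$. The locus $s \neq 0$ is the family of the $X_t$.

A point with $s = 0$ lies in a standard chart of $\bP$ given by another variable.
There $\overline{\cX}$ is the quotient of a hypersurface
$H \subset \bA^{n+1} \times \bA^1$ by a finite cyclic group acting trivially on
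$\bA^1$. Since $F$ has no critical point besides the origin, Euler's identity shows
that $H \to \bA^1$ is smooth along $s = 0$. At a point of this locus with
stabilizer $G$, we can choose relative local coordinates which are eigenfunctions
for $G$. It follows that along $s = 0$, the morphism $\overline{\cX} \to \bA^1$ is
\'etale locally a projection $(\bA^n/G) \times \bA^1 \to \bA^1$.

There is a resolution of singularities by blowups which is an isomorphism over the
smooth locus and commutes with smooth morphisms~\cite[Theorem~3.36]{kollar}. Apply
it to the complement in $\overline{\cX}$ of the section formed by the origins of
the $X_t$. By Lemma~\ref{lemma-affine}, all centers lie over $s = 0$, so we obtain
a projective birational morphism $\cX \to \overline{\cX}$ which is an isomorphism
where $s \neq 0$. Near $s = 0$ it is \'etale locally the product of $\bA^1$ with a
resolution of $\bA^n/G$, so $\cX \to \bA^1$ is smooth there. The fibers $\cX_t$ are
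thus normal. They are connected, because $\overline{\cX}_t$ is connected and
$\cX \to \overline{\cX}$ has connected fibers. Hence they are varieties.
\end{proof}

By Lemmas~\ref{lemma-mld} and~\ref{lemma-affine}, each fiber of $\cX \to \bA^1$ has
a single singular point, which is terminal of type $c\Gamma$, and the fibers over
$t \neq 0$ are rational. The fiber $\cX_0$ is birational to $Y \times \bP^1$, so it
is stably irrational by Lemma~\ref{lemma-Y}. This proves
Theorem~\ref{theorem-DE}. \qed


\section{Proof of Theorem~\ref{theorem-A}}

We use the specialization map of Kontsevich and Tschinkel, one point at a time.
Let $\cV$ be a variety of dimension $n+1$ with a dominant morphism to $C$. A
\emph{model} of $\cV$ is a proper birational morphism $\cV' \to \cV$ from a smooth
variety, such that $\cV'_0$ is supported on a simple normal crossings divisor. Its
\emph{strata} are the irreducible components of the intersections of one or more
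components of this divisor. For a point $x \in \cV_0$, not necessarily closed, set
\begin{equation*}
\rho_x(\cV) = \sum_{D} (-1)^{n - \dim D} \, [D \times \bA^{n - \dim D}],
\end{equation*}
where $D$ runs over the strata whose generic point maps to $x$. This is an element
of the free abelian group on birational classes of $n$-folds, and it is zero for
all but finitely many $x$.

\begin{lemma}
\label{lemma-rho}
The element $\rho_x(\cV)$ does not depend on the model. Moreover:
\begin{enumerate}
\item \label{rho-birational} If $\cW \to \cV$ is proper and birational, then
$\rho_x(\cV) = \sum_{w \mapsto x} \rho_w(\cW)$.
\item \label{rho-etale} If $\cW \to \cV$ is \'etale and $w \mapsto x$ with
$\kappa(w) = \kappa(x)$, then $\rho_w(\cW) = \rho_x(\cV)$.
\item \label{rho-smooth} If $\cV \to C$ is smooth at $x$, then
$\rho_x(\cV) = [\overline{\{x\}}]$ if $x$ is a generic point of $\cV_0$, and
$\rho_x(\cV) = 0$ otherwise.
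\end{enumerate}
\end{lemma}

\begin{proof}
It is proved in~\cite[\S4]{KT} that the alternating sum of the strata, with each
stratum recorded together with its map to $\cV_0$, is unchanged by a morphism of
models which is an isomorphism away from the fiber over $0$. In particular, the
sum defining $\rho_x$ is unchanged by blowing up a smooth irreducible center which
has normal crossings with the special fiber and is contained in it. The same holds
if the center is not contained in the special fiber, since then each stratum is
replaced by a blowup of itself.

Any two models are connected by such blowups and their inverses. To see this, we
may compactify $C$, $\cV$, and the models. Choose a dense open subset of
$\cV \setminus \cV_0$ over which both models are isomorphisms. By Hironaka's
theorem, blowups of the above kinds make its complement a simple normal crossings
divisor in both models. Then apply weak factorization~\cite[Theorem~0.3.1]{AKMW}.

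Now~\eqref{rho-birational} holds because a model of $\cW$ is a model of $\cV$.
For~\eqref{rho-etale}, pull back a model of $\cV$. The fibers of the two models over
$w$ and $x$ are isomorphic, and the generic points of strata in them correspond.
Finally, for~\eqref{rho-smooth} we may by~\eqref{rho-etale} assume that
$\cV \to C$ is smooth, and then $\cV$ is a model of itself.
\end{proof}

Now let $\cX \to C$ be as in Theorem~\ref{theorem-A}, of relative dimension $n$,
and let $x$ be any point of the scheme $\Sing \cX_0$. Near $x$ we can write $\cX$
as a hypersurface $f = 0$ in a variety $M$ which is smooth over $C$. Let $\fm$ be
the maximal ideal of $\cO_{M_0,x}$. The class of $f|_{M_0}$ is a quadratic form
$q_x \in \Sym^2(\fm/\fm^2)$ over $\kappa(x)$.

\begin{lemma}
\label{lemma-split}
If $q_x$ contains a hyperbolic plane, then $\rho_x(\cX) = 0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-rho}\eqref{rho-etale}, we may replace $M$ by \'etale
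neighborhoods of $x$ with residue field $\kappa(x)$. We first use this to put $f$
in a normal form. Choose regular parameters $\xi_1, \xi_2, \eta_1, \dots, \eta_l$ of
$\cO_{M_0,x}$ such that $q_x = \xi_1\xi_2 + q'(\eta_1, \dots, \eta_l)$. Adding a
transcendence basis of $\kappa(x)$ and lifting to $M$, we get \'etale coordinates
$\xi_1, \xi_2, \eta_1, \dots, \eta_{n-1}$ for $M$ over $C$. The locus
\begin{equation*}
S = \{\partial f/\partial \xi_1 = \partial f/\partial \xi_2 = 0\} \subset M
\end{equation*}
contains $x$. The Hessian of $f$ with respect to $\xi_1, \xi_2$ is invertible at
$x$, so after shrinking, $S$ is a variety \'etale over $\bA^{n-1} \times C$ via the
$\eta_i$. Write $s$ for the point $x$ regarded as a point of $S$.

Replace $M$ by a neighborhood of the diagonal point $(x,s)$ in
$M \times_{\bA^{n-1} \times C} S$. Then $M \to S$ is smooth, and has a section along
which the relative differential of $f$ vanishes. After subtracting functions on $S$
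from the $\xi_i$, this section is $\xi_1 = \xi_2 = 0$. Thus
\begin{equation*}
f = g + a\xi_1^2 + b\xi_1\xi_2 + c\xi_2^2,
\end{equation*}
where $g$ is a function on $S$ vanishing at $s$, and $a(x) = c(x) = 0$, $b(x) = 1$.
On a further \'etale neighborhood there is a function $\lambda$ with
$\lambda(x) = 0$ and $a\lambda^2 + b\lambda + c = 0$. Then $f = uv + g$, where
$u = \xi_1 - \lambda\xi_2$ and $v = a\xi_1 + (b + a\lambda)\xi_2$ are \'etale
coordinates for $M$ over $S$. We conclude that $\rho_x(\cX) = \rho_p(\cV)$, where
\begin{equation*}
\cV = \{uv + gw^2 = 0\} \subset \bP^2 \times S, \qquad p = ([0,0,1], s).
\end{equation*}

Since $\cX_0$ is normal, $g$ does not vanish identically on $S_0$ near $s$. Hence
$\cV$ is a variety, and $s$ is not a generic point of $S_0$. The flat morphism
$\cV \to S$ is smooth at all points over $s$ other than $p$, so these points
contribute zero by Lemma~\ref{lemma-rho}\eqref{rho-smooth}. The same is true of all
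points of $\bP^1 \times S$ over $s$. But projection to $[u,w]$ is a birational map
over $S$ from $\cV$ to $\bP^1 \times S$, and both are proper over $S$. Applying
Lemma~\ref{lemma-rho}\eqref{rho-birational} to the closure of its graph gives
\begin{equation*}
\rho_p(\cV) = \sum_{p' \mapsto s} \rho_{p'}(\cV)
= \sum_{p' \mapsto s} \rho_{p'}(\bP^1 \times S) = 0. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}
\label{lemma-hyperbolic}
If $x \in \Sing \cX_0$ is a closed point or the generic point of a rational curve,
then $q_x$ contains a hyperbolic plane.
\end{lemma}

\begin{proof}
At a closed point, $q_x$ is a complex quadratic form of rank at least $2$, so the
claim is clear. Let $x$ be the generic point of a rational curve
$Z \subset \Sing \cX_0$. The Zariski tangent spaces of $\cX_0$ along $Z$ form a
vector bundle of rank $n+1$. The Hessians of local equations define a quadratic
form on it, locally on $Z$ and up to units. This form has rank at least $2$
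everywhere, and at $x$ it is a multiple of the sum of $q_x$ and a zero form.

If $q_x$ has rank at least $3$, its nondegenerate part is isotropic by Tsen's
theorem, and so contains a hyperbolic plane. Otherwise the rank is exactly $2$ at
every point of $Z$. The two components of the tangent cones then form a finite
\'etale double cover of the projective curve $Z$. It splits over the normalization
$\bP^1$, so $q_x$ is a product of two independent linear forms over $\kappa(x)$.
\end{proof}

We can now finish the proof. Suppose the product of the geometric generic fiber
with $\bP^m$ is rational, for some $m \geq 0$. A finite base change does not alter
$\cX_0$, so we may assume that $\cX \times \bP^m$ is birational over $C$ to
$\bP^{n+m} \times C$. The product of $\bP^m$ with a model of $\cX$ is a model of
$\cX \times \bP^m$. Summing over all points and using Lemma~\ref{lemma-rho}, we get
\begin{equation*}
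[\bP^{n+m}] = [\cX_0 \times \bP^m] + \sum_{x \in \Sing \cX_0} \rho_x(\cX) \cdot [\bP^m].
\end{equation*}
By Lemmas~\ref{lemma-split} and~\ref{lemma-hyperbolic}, only generic points of
irrational curves contribute to the sum. Every variety appearing in such a
contribution dominates an irrational curve, and so is irrational. Comparing
coefficients of $[\bP^{n+m}]$ shows that $\cX_0 \times \bP^m$ is rational. \qed


\section{Proof of Theorem~\ref{theorem-smooth}}

It is enough to find a smooth rational complete intersection $W$ of dimension $n$
with a smooth, stably irrational hyperplane section $Y = W \cap \{\xi = 0\}$ such
that $-K_Y = iH$ with $i \geq 2$, where $H$ is the hyperplane class. Indeed,
replacing the coordinate $\xi$ by $t\xi$ in the equations of $W$ gives a flat family
of complete intersections. Its fibers over $t \neq 0$ are isomorphic to $W$, and its
fiber over $0$ is the cone over $Y$. The blowup of the vertex is a $\bP^1$-bundle
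over $Y$, whose exceptional divisor has discrepancy $i - 1 > 0$ by adjunction. So
the cone is terminal and stably irrational.

First let $n = 4$. In $\bP^5$ with coordinates
$\xi_0, \xi_1, \xi_2, \eta_0, \eta_1, \eta_2$, let $W$ be a very general cubic
containing the disjoint planes $\xi_0 = \xi_1 = \xi_2 = 0$ and
$\eta_0 = \eta_1 = \eta_2 = 0$. It is smooth, as the example
$\sum (\xi_j^2\eta_j + \xi_j\eta_j^2)$ shows. It is rational, since a general line
joining the two planes meets it in one further point. The hyperplane
$\xi_0 = \eta_0$ meets the planes in two skew lines. Looking at monomials, we see
that every cubic threefold through these lines is the section of a cubic through
the planes. As every smooth cubic threefold contains two skew lines, the section
$Y$ of $W$ is isomorphic to a very general cubic threefold. It has $i = 2$, and is
stably irrational by~\cite[Corollary~1.4]{EGFS}.

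From now on let $n \geq 5$, and set $k = \lfloor n/2 \rfloor$. In $\bP^{n+k+1}$
with coordinates $\xi_0, \dots, \xi_k$, $y_0, \dots, y_n$, define $W$ by the $k+1$
equations
\begin{equation*}
\sum_{j=0}^k \xi_j \ell_{ij}(y) + q_i(y) = 0, \qquad 0 \leq i \leq k,
\end{equation*}
where the $\ell_{ij}$ and $q_i$ are very general linear and quadratic forms. Thus
$W$ is a very general intersection of $k+1$ quadrics containing the $k$-plane
$\Lambda = \{y = 0\}$. Let $Y = W \cap \{\xi_0 = 0\}$.

\begin{lemma}
\label{lemma-W}
$W$ and $Y$ are smooth complete intersections, $W$ is rational, and
$-K_Y = (n-k-1)H$ with $n - k - 1 \geq 2$.
\end{lemma}

\begin{proof}
Smoothness away from $\Lambda$ follows from Bertini's theorem. At a point
$\xi \in \Lambda$, it suffices that the $k+1$ linear forms $\sum_j \xi_j \ell_{ij}$
in $n+1$ variables be independent. For fixed $\xi$, this fails in codimension
$n-k+1 > \dim \Lambda$ in the space of coefficients. So for general coefficients it
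holds at every point of $\Lambda$. Projection from $\Lambda$ is an isomorphism from
an open subset of $W$ onto the locus $\det(\ell_{ij}) \neq 0$ in $\bP^n$, so $W$ is
rational. The formula for $K_Y$ is adjunction.
\end{proof}

\begin{lemma}
\label{lemma-quadrics}
$Y$ is stably irrational.
\end{lemma}

\begin{proof}
If $n = 5$, then $Y$ is a very general intersection of three quadrics in $\bP^7$
through a given line. Every smooth intersection of three quadrics in $\bP^7$
contains a line, and a very general one is stably irrational by the main theorem
of~\cite{HPT3}. So assume $n \geq 6$, and hence $k \geq 3$.

As in~\cite{HPT3, ottem}, we pass to a quadric bundle. Define
$Y' \subset \bP^k \times \bP^n$ by
\begin{equation*}
\sum_{i=0}^k x_i \ell_{ij}(y) = 0 \quad (1 \leq j \leq k), \qquad
\sum_{i=0}^k x_i q_i(y) = 0.
\end{equation*}
This is a very general intersection of $k$ divisors of bidegree $(1,1)$ and one of
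bidegree $(1,2)$, so it is a smooth variety. Let $A(y)$ be the square matrix with
rows $(\ell_{i1}, \dots, \ell_{ik}, q_i)$. Let $D \subset \bP^n$ be the locus where
$\det A = 0$ and the first $k$ columns of $A$ are independent. It is nonempty, since
these columns are dependent only in codimension $2$. The open subsets of $Y$ and
$Y'$ where these columns are independent both map bijectively onto $D$. Hence $Y$
is birational to $Y'$.

We apply Lemma~\ref{lemma-criterion} to the family of all intersections of divisors
of these bidegrees, restricted to the affine open set
$x_0 x_1 \cdots x_k y_0 \neq 0$. Put $r = n - k \in \{k, k+1\}$, and write
$w_i = y_{k+i}$ for $1 \leq i \leq r$ and $x_{k+1} = x_0$. Consider the member with
equations
\begin{gather*}
x_0y_1 = x_1y_0, \qquad x_2y_2 = x_1y_0, \qquad x_jy_j = x_0y_0 \quad (3 \leq j \leq k), \\
\Bigl(2k + \frac{1}{3}\Bigr) x_1y_0^2 + x_3y_1y_2 + x_2y_0y_3
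+ \sum_{j=2}^k x_jy_0y_1 + x_0y_0y_2 + \sum_{j=3}^k x_1y_0y_j
+ \sum_{i=1}^r x_iw_i^2 = 0.
\end{gather*}
Setting $x_0 = y_0 = 1$, the first $k$ equations say $y_1 = x_1$, $y_2 = x_1/x_2$,
and $y_j = 1/x_j$ for $3 \leq j \leq k$. After substituting and dividing by $x_1$,
the last equation becomes
\begin{equation*}
2k + \frac{1}{3} + \sum_{j=1}^k (z_j + z_j^{-1}) + \sum_{i=1}^r a_iw_i^2 = 0,
\end{equation*}
where $z_1 = x_1x_3/x_2$, $z_j = x_j$ for $j \geq 2$, and $a_i = x_i/x_1$. The $z_j$
are coordinates on the torus, so this is~\eqref{Q}. Modulo squares, the $z_j$ are
$x_1x_2x_3, x_2, \dots, x_k$, and the $a_i$ are the first $r$ of
$1, x_1x_2, \dots, x_1x_k, x_1$. Thus~\eqref{distinct} holds. This member has the
expected dimension $k + r - 1 = n-1$, so the family is flat along it, and
Lemma~\ref{lemma-criterion} shows that $Y'$ is stably irrational.
\end{proof}

Lemmas~\ref{lemma-W} and~\ref{lemma-quadrics} provide the required pair $(W,Y)$ for
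every $n \geq 5$, which completes the proof of Theorem~\ref{theorem-smooth}. \qed


\end{document}
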